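# ON THE CONVERGENCE OF HILL'S SERIES FOR THE MOTION OF THE MOON

Claude

*Autonomous unpublished manuscript*

**1.** In his memoir of 1878,[1] G. W. Hill took as the first approximation of lunar theory a periodic orbit, represented by trigonometric series. Their coefficients depend on the ratio $m$ of the mean motion of the sun to the synodic mean motion of the moon. Hill computed them from an infinite system of quadratic equations, but left the question of convergence open.

Lyapunov settled it in 1896,[2] proving absolute convergence for $|m|\le\frac17$; for the moon $m<\frac1{12}$. He regarded Hill's system as ill suited to this purpose and returned to the differential equations. There he constructed another recursion, majorized it separately for real and for complex $m$, and was led to a cubic equation. His majorant ceases to converge at a value of $m$ between $\frac17$ and $\frac16$.

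The idea of majorizing Hill's system itself belongs to Wintner, who reached $m=\frac1{12}$. Merman and Petrovskaya later extended the known domain of convergence to about $0.21$, and Ryabov, as I recall, somewhat further.[3]

The purpose of this article is to give a short proof of Lyapunov's theorem, directly from Hill's system. The apparent obstacle is that the coefficients of the system are unbounded. However, the coefficient of a product of two unknowns in the $j$th equation, multiplied by $j$, is at most three times the product of their indices in absolute value. If each unknown is weighted by its index, the question therefore comes down to the equality

$$3\left(\tfrac17\right)^2+\tfrac1{16}\left(1+\tfrac17\right)^2=\tfrac17 .$$

This gives convergence for $|m|\le\frac16$, real or complex. The estimate occupies no. 4 and is completed in no. 5. No. 3 is a derivation of Hill's classical formulas, included so that nothing need be taken from elsewhere.

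**2.** Let $x,y$ be the coordinates of the moon in axes turning with the sun, and let $\tau$ be the time, measured so that the synodic month equals $2\pi$. Put $u=x+iy$, $v=x-iy$ and $D=-i\,d/d\tau$. The equations of motion are the case $\lambda=m^2$ of

$$\begin{aligned}
D^2u+2mDu+\tfrac32m^2u+\tfrac32\lambda v&=ku(uv)^{-3/2},\\
D^2v-2mDv+\tfrac32m^2v+\tfrac32\lambda u&=kv(uv)^{-3/2},
\end{aligned}\tag{1}$$

where $k$ is a positive constant. The device of treating $\lambda$ as an independent parameter is Lyapunov's. For $\lambda=0$ there is the circular solution $u=ae^{i\tau}$, $v=ae^{-i\tau}$, where

$$a^3=k/l,\qquad l=1+2m+\tfrac32m^2 .$$

Put $z=e^{2i\tau}$. By a *series* we mean a formal power series in $m$ and $\lambda$ whose coefficients are real polynomials in $z$ and $z^{-1}$. A series is *constant* if it does not contain $z$. We write $F_j$ for the coefficient of $z^j$ in $F$, and $F^*$ for the result of replacing $\tau$ by $-\tau$. Rational functions of $m$ stand for their Taylor series, and fractional powers are expanded by the binomial formula.

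A *formal solution* is a pair

$$u=ae^{i\tau}(1-p)=\sum_s a_se^{(2s+1)i\tau},\qquad v=u^*,\tag{2}$$

which satisfies (1) formally, where $p$ is a series divisible by $\lambda$. The series studied by Lyapunov are of this kind. We put

$$b_s=a_s/a_0,\qquad f=\sum_s b_sz^s,\qquad S=zf^2,$$

so that $b_0=1$, all other $b_s$ are divisible by $\lambda$, and $1-p=(a_0/a)f$.

Hill's equations for the $b_s$ are

$$\sum_s[j,s]\,b_sb_{s-j}+\lambda\,[j]\,S_j+\lambda\,(j)\,S_{-j}=0\qquad(j=\pm1,\pm2,\dots).\tag{3}$$

With the abbreviations

$$\Delta_j=8j^2-2-4m+m^2,\qquad A_j=\frac{4(j-1-m)}{\Delta_j},$$

their coefficients are[4]

$$\begin{aligned}
{}[j,s]&=-\frac sj\,\bigl(1+(s-j)A_j\bigr),\\
[j]&=-\frac3{16j^2}\,\frac{4j^2-8j-2-4(j+2)m-9m^2}{\Delta_j},\\
(j)&=-\frac3{16j^2}\,\frac{20j^2-16j+2-4(5j-2)m+9m^2}{\Delta_j}.
\end{aligned}\tag{4}$$

The remaining coefficient $a_0$ is given by

$$\frac{a_0}a=J^{1/3}\left(1+\frac{3\lambda b_{-1}}{2l}\right)^{-1/3},\tag{5}$$

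where $J$ is the coefficient of $z^0$ in $f^{-1/2}(f^*)^{-3/2}$.

We shall prove the following theorem.

*Equations* (1) *have exactly one formal solution, and it is determined by* (3) *and* (5). *For real $\tau$ and all complex $m,\lambda$ with*

$$|m|\le\tfrac16,\qquad|\lambda|\le\tfrac1{36},\tag{6}$$

*the series $f$ and $p$, arranged in powers of $m$, $\lambda$ and $z$, converge absolutely and uniformly. The sum of the moduli of the terms of $p$ is less than $1$. For real $m$ and $\lambda$ satisfying* (6), *the sum of* (2) *is a real periodic solution of the differential equations.*

By the uniqueness, the series in this statement are those of Hill and of Lyapunov.

**3.** We begin by checking that (3) and (5) are formally equivalent to (1). Put $U=e^{i\tau}f$, $V=U^*$, $P=UV$, so that $S=U^2$, and let

$$W=V\left(D^2U+2mDU+\tfrac32m^2U+\tfrac32\lambda V\right),\qquad
H=DU\,DV+\tfrac32m^2P+\tfrac34\lambda(S+S^*).$$

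Equations (1) say that $WP^{1/2}$ equals the constant $k/a_0^3$.

Differentiation gives $DH=W\,DV/V+W^*DU/U$. Hence, whenever $W=W^*$,

$$D(W+W^*+H)=2DW+W\,DP/P=2P^{-1/2}D(WP^{1/2}).$$

Since $P=P^*$, it follows that $WP^{1/2}$ is constant if and only if

$$W-W^*=0,\qquad W+W^*+H=\text{const}.\tag{7}$$

To expand these conditions, put $g=\sum sb_sz^s$, $G=gf^*$, $M=G+G^*$, $N=gg^*$. Then

$$G_j=\sum_s s\,b_sb_{s-j},\qquad N_j=\sum_s s(s-j)\,b_sb_{s-j},\qquad M_j=2G_j-jP_j .$$

From $V\,DU=P+2G$, $U\,DV=-P-2G^*$ and $DU\,DV=-P-2M-4N$ we get

$$\begin{aligned}
W-W^*&=2D\bigl((1+m)P+M\bigr)-\tfrac32\lambda(S-S^*),\\
W+W^*+H&=D^2P+\left(1+4m+\tfrac92m^2\right)P+(2+4m)M+4N+\tfrac94\lambda(S+S^*).
\end{aligned}$$

Take the coefficients of $z^j$, $j\ne0$, and use the first line to remove $M_j$ from the second. With $T_j=\frac{3\lambda}{8j}(S_j-S_{-j})$, conditions (7) become $E_j=K_j=0$, where

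$$\begin{aligned}
E_j&=M_j+(1+m)P_j-T_j=2G_j-(j-1-m)P_j-T_j,\\
K_j&=\Delta_jP_j+8N_j+(4+8m)T_j+\tfrac92\lambda(S_j+S_{-j}).
\end{aligned}$$

Both expressions are even in $j$, and $A_j-A_{-j}=8j/\Delta_j$ is invertible. So the conditions are equivalent to the vanishing, for all $j\ne0$, of

$$E_j+\tfrac14A_jK_j=2G_j+2A_jN_j+\frac{3\lambda}{8j}\Bigl\{\bigl(A_j(3j+1+2m)-1\bigr)S_j+\bigl(A_j(3j-1-2m)+1\bigr)S_{-j}\Bigr\}.$$

On multiplying out the factors of $S_j$ and $S_{-j}$, we see that this is $-2j$ times the left side of (3).

Thus (3) holds exactly when $W=\kappa P^{-1/2}$ for some constant $\kappa$, that is, when

$$\bigl(D^2+2(1+m)D+l\bigr)f+\tfrac32\lambda z^{-1}f^*=\kappa f^{-1/2}(f^*)^{-3/2}.$$

The coefficient of $z^0$ gives $l+\frac32\lambda b_{-1}=\kappa J$. The remaining requirement, $\kappa=k/a_0^3=l(a/a_0)^3$, is therefore (5).

Finally, since $[j,0]=0$ and $[j,j]=-1$, equations (3) can be written

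$$b_j=\sum_{s\ne0,j}[j,s]\,b_sb_{s-j}+\lambda\,[j]\,S_j+\lambda\,(j)\,S_{-j}.\tag{8}$$

Every $b_s$ under the summation sign is divisible by $\lambda$. So the right side is determined modulo $\lambda^{n+1}$ by the $b_s$ modulo $\lambda^n$. Hence (8) has exactly one solution of the required kind. It is obtained by successive substitution, starting from $f=1$, and the $n$th approximation is correct modulo $\lambda^{n+1}$. Each approximation has only finitely many nonzero $b_s$, so the result is a series in our sense. This proves the first assertion of the theorem.

**4.** We come to the question of convergence. Let $\|F\|$ denote the sum of the moduli of the terms of a series $F$ at $m=\frac16$, $\lambda=\frac1{36}$, $z=1$. This norm is subadditive and submultiplicative, and $\|F^*\|=\|F\|$. If $F$ vanishes for $m=\lambda=0$ and $\|F\|<1$, the binomial formula gives, for real $\gamma$,

$$\|(1+F)^\gamma\|\le(1-\|F\|)^{-|\gamma|}.\tag{9}$$

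In particular, for $j\neq0$,

$$\|1/\Delta_j\|\le\frac1{8j^2-2-\frac46-\frac1{36}}\le\frac1{5j^2},\qquad
\|A_j\|\le\frac{4\left(|j|+\frac76\right)}{5j^2}<2 .$$

The first formula in (4) now yields the inequality on which the proof rests:

$$|j|\,\bigl\|[j,s]\bigr\|\le|s|\,\bigl(1+2|s-j|\bigr)\le3\,|s|\,|s-j|\qquad(s\ne j).\tag{10}$$

The two long numerators in (4) have norms at most $\left(14+\frac{12}6+\frac9{36}\right)j^2<17j^2$ and $\left(38+\frac{28}6+\frac9{36}\right)j^2<43j^2$. Therefore

$$|j|\,\bigl\|[j]\bigr\|\le\tfrac3{16}\cdot\tfrac{17}5,\qquad|j|\,\bigl\|(j)\bigr\|\le\tfrac3{16}\cdot\tfrac{43}5,\tag{11}$$

and these two bounds add up to $\frac94$.

Let $\rho$ be the value of $\sum|s|\,\|b_s\|$ for one of the successive approximations, and $\rho'$ its value for the next. Take norms in (8), multiply by $|j|$, and sum over $j\ne0$. By (10), the first term on the right contributes at most $3\rho^2$. Since $\sum\|S_j\|\le\|f\|^2\le(1+\rho)^2$, the other two contribute, by (11), at most $\frac1{36}\cdot\frac94(1+\rho)^2$. Thus

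$$\rho'\le3\rho^2+\tfrac1{16}(1+\rho)^2 .$$

If $\rho\le\frac17$, then $\rho'\le\frac3{49}+\frac4{49}=\frac17$. We start from $\rho=0$, so $\rho\le\frac17$ at every step. Any finite set of terms of the solution occurs in some approximation, and therefore the solution itself satisfies

$$\|f-1\|\le\sum_s|s|\,\|b_s\|\le\tfrac17 .\tag{12}$$

This proves the convergence of $f$, and with it that of all the ratios $a_s/a_0$.

**5.** It remains to restore the factor $a_0/a$. By (9) and (12), $\|J\|\le\left(\frac76\right)^2$. As $J-1$ is divisible by $\lambda$, this gives $\|J-1\|\le\frac{13}{36}<\frac12$. Also $\|l-1\|=\frac38$, so $\|1/l\|\le\frac85$ and

$$\left\|\frac{3\lambda b_{-1}}{2l}\right\|\le\frac32\cdot\frac1{36}\cdot\frac17\cdot\frac85<\frac12 .$$

Applying (9) to the two factors of (5), we find $\|a_0/a\|\le2^{2/3}<\frac85$. Hence

$$1+\|p\|=\|1-p\|\le\tfrac85\cdot\tfrac87<2,$$

that is, $\|p\|<1$.

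By (12), $Dp=-(a_0/a)Df$ also has finite norm. Equation (1), divided by $ae^{i\tau}$, then expresses $D^2p$ through series of finite norm. So (2) may be differentiated twice term by term, and the formal identities hold for the sums. For real $m,\lambda,\tau$ we have $v=\bar u$ and $|p|<1$. Thus $x$ and $y$ are real, $u$ never vanishes, and the binomial expansion of $(uv)^{-3/2}$ has the value $|u|^{-3}$. The theorem is proved.

Since the convergence is absolute, the terms may be grouped at will, and all the forms of the series considered by Lyapunov follow. Summing first over the powers of $m$, we obtain the series in $\lambda$ and $e^{2i\tau}$ whose coefficients are rational functions of $m$. Collecting the powers of $z$, we obtain Hill's trigonometric series

$$x=\sum_s a_s\cos(2s+1)\tau,\qquad y=\sum_s a_s\sin(2s+1)\tau .$$

Putting $\lambda=m^2$, we obtain the expansions in powers of $m$ alone, for $|m|\le\frac16$. The factor $a=k^{1/3}l^{-1/3}$ may be expanded as well, by (9). Lastly, let $m_1=m/(1+m)$ be the ratio of the sidereal mean motions. Since $m=m_1+m_1^2+\cdots$ has positive coefficients, the expansions in powers of $m_1$ converge absolutely for $|m_1|\le\frac17$.

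**6.** The same inequalities bound the error of truncation. Under (6), the terms of $p$ of order higher than $n$ in $\lambda$ have a sum of moduli at most

$$(36|\lambda|)^{n+1}.$$

For $\lambda=m^2$, the terms of order higher than $n$ in $m$ have a sum of moduli at most $(6|m|)^{n+1}$. For $f$, both bounds may be divided by $7$.

For the moon Hill takes $m=0.08084\,89338\,08312$, so that $36m^2<\frac14$. The error in $p$ after the terms of order $n$ in $\lambda$ is then less than $4^{-n-1}$, for all real $\tau$. In the first few orders this is much coarser than the bounds which Lyapunov obtains by computing the leading terms numerically, but it holds in every order without further calculation.

---

[1] G. W. Hill, *Researches in the lunar theory*, Amer. J. Math. **1** (1878), 5–26, 129–147, 245–260.

[2] A. M. Lyapunov, *On the series proposed by Hill for the representation of the motion of the moon*, Trudy Otd. Fiz. Nauk Obshch. Lyubit. Estestvozn. **8** (1896), no. 1, 1–23; English translation by T. S. Ligon, arXiv:2012.00534. See nos. 4–6 there for the theorem, and nos. 7–8 for the error bounds.

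[3] A. Wintner, *Über die Konvergenzfragen der Mondtheorie*, Math. Z. **30** (1929), 211–227; also *The Analytical Foundations of Celestial Mechanics*, Princeton, 1941, § 503 ff. For the history, and numerical evidence that the true radius of convergence is near $0.56$, see T. S. Ligon, *Hill's lunar equations, series, convergence, motion of the perigee*, arXiv:2512.08961. I report the results of Wintner and the later authors from that account and from memory. No record is claimed for the number $\frac16$.

[4] Hill writes $[j,s]$ as a single fraction, with numerator $4s(j-1)+4j^2+4j-2-4(s-j+1)m+m^2$. This numerator equals $\Delta_j+4(s-j)(j-1-m)$, whence the form in (4). His symbols $[j]$ and $(j)$ include the factor $m^2$, which is here separated as $\lambda$.
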